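# A Short Proof that Planar Disjoint Paths is Solvable in Time $2^{O(k^2)}n^{O(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar Disjoint Paths asks whether $k$ given pairs of vertices in an $n$-vertex planar graph can be joined by vertex-disjoint paths. Lokshtanov, Misra, Pilipczuk, Saurabh and Zehavi [STOC 2020] solved it in time $2^{O(k^2)}n^{O(1)}$, and Włodarczyk and Zehavi [FOCS 2023] found a shorter proof by way of kernelization. We give a proof of a few pages, which also yields the bound $w^{O(k)}n^{O(1)}$ for graphs of treewidth $w$. Its main step is an explicit formula that removes one full turn from a linkage in an annulus. The formula also reroutes the paths that return to the side they came from, so it needs no assumption on the annulus and no minimality of the linkage.

## 1 Introduction

An instance of Disjoint Paths consists of an undirected $n$-vertex graph $G$ and $2k$ distinct vertices $s_1,t_1,\dots,s_k,t_k$, called *terminals*. A *solution* is a family of $k$ vertex-disjoint paths of which the $i$-th joins $s_i$ to $t_i$. The problem is NP-complete even on planar graphs [10]. Robertson and Seymour [14] proved it fixed-parameter tractable, and on general graphs it can now be solved in time $2^{2^{\mathrm{poly}(k)}}n^2$ [2].

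For Planar Disjoint Paths, the restriction to planar $G$, Schrijver [16] gave an $n^{O(k)}$-time algorithm. Adler et al. [1] showed how to reduce the treewidth to $2^{O(k)}$, which leads to a doubly exponential dependence on $k$. Lokshtanov et al. [9] combined the two approaches and obtained the following theorem.

**Theorem 1.1.** *There is an algorithm for Planar Disjoint Paths with running time $2^{O(k^2)}n^{O(1)}$.*

In this paper we give a short proof of it. We also prove the bound in terms of treewidth that is stated in a footnote of [9]. Both algorithms are deterministic and return a solution if there is one.

**Theorem 1.2.** *On graphs of treewidth at most $w$, where $w\ge2$, Planar Disjoint Paths can be solved in time $w^{O(k)}n^{O(1)}$.*

**Known Proofs and Their Common Obstacle.** A solution can be found in polynomial time once its homotopy class is known, so the task is to list few classes. The difficulty is that a solution may spiral many times in a terminal-free annulus, or *ring*. There are three earlier treatments.

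1. Lokshtanov et al. [9] route a Steiner tree along a maximum flow in each ring. They unwind the solution with a lemma of Cygan et al. [5], which rests on a theorem of Ding, Schrijver and Seymour [6]. They then push the solution onto the tree.
2. Cho, Oh and Oh [3] refine this scheme to obtain time $2^{O(k^2)}n$. Their algorithm has been extended to surfaces [4].
3. Włodarczyk and Zehavi [18], whose proof is the simplest we know of, compute a kernel with $O(k^{12}w^{12})$ vertices and run the algorithm of [16] on it. They first shorten the rings by finding irrelevant edges, with a case analysis on the position of minimum separators. They then compress the graph using a mimicking network and the disc criterion of [12].

All three must deal with *visitors*, the subpaths of a solution that enter a ring and leave it on the same side. Visitors obstruct the rerouting of the paths that cross the ring. The usual remedy is to find many concentric cycles and to keep the visitors away from the middle ones. The rings must therefore be deep and carefully placed, and the solution must be carefully chosen.

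**Our Methods.** We observe that a linkage that spirals a lot needs no concentric cycles. The paths of a maximum flow cut across the spiral many times, so they can shorten the visitors as well as the crossing paths. Lemma 5.2 does both at once, by taking unions and intersections of sets of faces. It holds in every ring, so the rings can be read off a standard branch decomposition.

We use three earlier results, all of which predate the theorem:

- Schrijver's algorithm for a single homotopy class [15];
- the sphere-cut decompositions of Seymour and Thomas [17];
- the treewidth reduction of [1], only to pass from Theorem 1.2 to Theorem 1.1.

The rerouting and the enumeration of classes are proved here.

The plan of using rings and a tree that follows maximum flows is due to Lokshtanov et al. [9]. Without visitors, Lemma 5.2 is essentially the undirected case of the lemma of Cygan et al. [5]. Taking unions and intersections of the sides of paths is a form of the lattice structure of planar flows, studied by Khuller, Naor and Klein [8]. Our treatment of visitors adapts the familiar shortcutting of nested paths along concentric cycles (see [1]), with flow paths in place of the cycles. Section 6 is a variant of the enumeration in [16].

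## 2 Overview

**Our Objective.** Let $T$ be a tree drawn on the sphere that connects the terminals. Cutting along $T$ produces a polygon with $O(k)$ sides. Disjoint curves between the terminals become disjoint chords, which are described by two numbers per side once they are pulled tight (Section 6). If there are $O(kw)$ crossings with $T$, these numbers can be chosen in $w^{O(k)}$ ways. So the following suffices.

> Compute a tree $T$ such that, if there is a solution, then some solution is homotopic to a family of disjoint curves that meets $T$ in $O(kw)$ points.

**The Tree.** We select $O(k)$ closed curves from a sphere-cut decomposition. Their union contains the terminals and meets $G$ in $O(kw)$ vertices, and its faces are discs and annuli. In each annulus we compute a maximum set of disjoint crossing paths, the *rails*, and draw a curve beside one of them. The result is connected, and $T$ is a subtree of it (Section 4).

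**Unwinding.** Unroll an annulus into an infinite strip, and suppose that $q$ paths of the solution cross it while drifting far to the right. Each of them switches to a rail of its own and follows it to the path $q$ places to its left. That path is another copy of itself, so its ends in the annulus are unchanged and one turn is lost. Each visitor turns back along a rail just before it would meet the rerouted paths (Section 5).

## 3 Preliminaries

Graphs may have parallel edges and are drawn on the sphere. All curves are piecewise linear, and homotopies keep the ends of curves fixed. Disjoint paths are always vertex-disjoint.

**Homotopy.** We use Schrijver's algorithm in its topological form.

**Proposition 3.1** (Schrijver [15]). *Suppose we are given a plane graph, a set of its open faces called holes, and walks $W_1,\dots,W_k$ whose ends lie on the boundaries of holes. In polynomial time one can find disjoint paths $P_1,\dots,P_k$ such that each $P_i$ is homotopic to $W_i$ in the sphere minus the holes, or decide that there are none.*

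**Sphere-Cut Decompositions.** Let $G$ be a connected plane graph. Its *radial graph* $H$ has the vertices of $G$ and one vertex inside each face of $G$. For each corner of a face, $H$ has an edge from the vertex inside the face to the vertex at that corner. We call the faces of $H$ *cells*. Each cell contains exactly one edge of $G$, whose ends lie on its boundary.

**Proposition 3.2** (Seymour and Thomas [17]). *Let $G$ be a connected plane graph with at least one edge, no loops, no bridges, and treewidth at most $w$. In polynomial time one can compute a tree $Y$, whose inner nodes have degree three and whose leaves are the cells, with the following property. For each edge $a$ of $Y$, the edges of $H$ whose two cells lie in different components of $Y-a$ form a cycle $C_a$, which contains at most $w+1$ vertices of $G$.*

For this formulation see [7], and Theorem 4.13 of [11] with the discussion following it. It is stated there for branchwidth, which is at most the treewidth plus one [13].

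**Treewidth Reduction.**

**Proposition 3.3** (Adler et al. [1]). *In time $2^{O(k)}n^{O(1)}$, the graph of an instance of Planar Disjoint Paths can be replaced by a subgraph of treewidth $2^{O(k)}$ without changing the terminals or the answer.*

An implementation in time $2^{O(k)}n$ is given in [3].

## 4 Construction of the Steiner Tree

In Sections 4–6, $G$ is a connected loopless plane graph of treewidth at most $w$, where $w\geq 2$, and $k\ge1$. We double every edge. This removes all bridges and changes neither the treewidth nor the answer.

### 4.1 Step I: The Scaffold

**Lemma 4.1.** *In polynomial time one can compute a union $\Gamma$ of cycles of $H$ such that*

1. *the set $X=V(\Gamma)\cap V(G)$ has at most $8k(w+1)$ elements;*
2. *each terminal lies on the boundary of a cell that is a face of $\Gamma$;*
3. *each face of $\Gamma$ is an open disc or an open annulus.*

*Proof.* Take $Y$ from Proposition 3.2. For each terminal, mark one cell incident with it. Let $Y'$ be the smallest subtree of $Y$ containing the marked cells, and mark also the nodes of degree three in $Y'$. Call an edge of $Y$ *selected* if it has a marked end, and let $\Gamma$ be the union of the cycles $C_a$ over the selected edges $a$. There are at most $2k$ marked leaves and at most $2k$ marked inner nodes, so (1) holds. The boundary of each marked cell is one of the cycles, so (2) holds.

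Let $F$ be a face of $\Gamma$. If two cells share an edge not in $\Gamma$, then no selected edge separates them in $Y$. Hence all cells of $F$ lie in one component $Z$ of $Y$ minus the selected edges. At most two selected edges are incident with $Z$. This is clear if $Z$ is a marked leaf. Otherwise $Z$ has no marked node, and each selected edge leaving $Z$ leads to a node of $Y'$. Three such edges would force a node of $Z$ to have degree three in $Y'$, and so to be marked.

An edge on the boundary of $F$ lies between a cell in $Z$ and a cell not in $Z$. It therefore belongs to $C_a$ for a selected edge $a$ incident with $Z$. Thus the boundary of $F$ meets at most two components of $\Gamma$, which gives (3). ∎

### 4.2 Step II: Rings and Rails

Let $F$ be a face of $\Gamma$ that is an annulus. Remove a thin collar along its boundary to obtain a closed annulus $A\subset F$, which we call a *ring*. Since $\Gamma$ meets $G$ only in $X$, we can take the collar so thin that $G$ meets it only in *stubs*. These are short end pieces of edges, each leading from a vertex of $X$ to $\partial A$.

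Let $G_A$ be the part of $G$ in $A$, with a new vertex at the end of each stub. The new vertices have degree one in $G_A$ and are its only points on $\partial A$. A path of $G_A$ between two of them is *traversing* if its ends lie on different boundary circles, and is a *visitor* otherwise.

Using maximum flow, compute a largest set of disjoint traversing paths, and call them the *rails* of $A$. There is at least one, because $G$ is connected and has vertices on both sides of $A$. Extend one rail by its two stubs to a path $Q_A$ of $G$. Draw a new edge $\rho_A$ in $F$ that has the same ends as $Q_A$ and runs closely beside it. This edge meets $A$ in a single arc, where it may cross edges of $G$. Its interior avoids all rails and all stubs.

### 4.3 Step III: The Tree and the Holes

Adding the edges $\rho_A$ to $\Gamma$ turns every face into a disc, so the resulting plane graph is connected. Let $T$ be a subtree of it that contains all terminals and whose leaves are terminals.

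At each terminal $v$ attach a small triangle that meets $G\cup H$ only in $v$, drawn in the cell given by Lemma 4.1(2). The triangles are pairwise disjoint, and their interiors are the *holes*. No hole lies in an annular face of $\Gamma$. Let $G^+$ be $G$ together with the triangles, and let $\Sigma$ be the sphere minus the holes. A path of $G^+$ between terminals uses no edge of a triangle, so $G^+$ and $G$ have the same solutions.

**Definition 4.2 (Sketch).** A *sketch* is a family of $k$ disjoint simple curves in $\Sigma$, the $i$-th joining $s_i$ to $t_i$, that meet the triangles only at their ends. Two families of $k$ curves are *homotopic* if corresponding members are homotopic in $\Sigma$.

## 5 Existence of a Solution with Few Crossings

### 5.1 Linkages and Winding Numbers

Fix a ring $A$. A *linkage* is a set of disjoint paths of $G_A$ with ends on $\partial A$. Two linkages are *aligned* if they join the same pairs of ends. Consider a linkage with $m$ paths, $q$ of which are traversing.

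Identify $A$ with $(\mathbb R/\mathbb Z)\times[0,1]$ so that $\rho_A\cap A=\{0\}\times[0,1]$, and lift everything to the strip $\mathbb R\times[0,1]$. For $z\in\mathbb Z$, *box $z$* is the set $(z,z+1)\times[0,1]$. The lifts of the paths of the linkage are pairwise disjoint, and each of their ends lies in a box.

A lifted visitor has both ends on the bottom line or both on the top line. Together with the interval between its ends, its *base*, it bounds a closed disc. By the Jordan curve theorem, this disc avoids the lifted traversing paths, and the discs of two lifted visitors are disjoint or nested. Two lifts of the same visitor are translates of each other and cannot be nested, so their discs are disjoint. In particular, every base has length less than one.

Suppose $q\geq 1$. Let $P_j$ $(j\in\mathbb Z)$ be the lifted traversing paths, ordered from left to right and directed from bottom to top. Thus $P_{j+q}$ is $P_j$ translated by one. Exactly $q$ of these paths start in each box, and exactly $q$ end in each box. We can therefore choose the indices so that, for a unique integer $W$ and all $j$,
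$$P_j\text{ starts in box }\lfloor j/q\rfloor\text{ and ends in box }\lfloor (j+W)/q\rfloor .$$
We call $W$ the *winding number* of the linkage. If $q=0$, we put $W=0$.

The numbers $\lfloor (j+W)/q\rfloor$ for $0\le j<q$ have sum $W$, and no two of them have opposite signs. So $W$ is the total number of boxes by which the traversing paths move to the right. Reflecting the strip changes its sign.

**Lemma 5.1.** *The paths of the linkage are homotopic in $A$ to disjoint simple curves that meet $\partial A$ only at their ends and meet $\rho_A$ in at most $|W|+m$ points in total.*

*Proof.* Replace each $P_j$ by the straight segment between its ends. Replace each lifted bottom visitor with base $[a,b]$ by the graph of $x\mapsto\varepsilon\min(x-a,b-x)$ over $[a,b]$, and treat the top visitors symmetrically. For small $\varepsilon>0$ these curves are disjoint. The family is invariant under translation by one, so it projects to disjoint simple curves in $A$. They are homotopic to the paths because the strip is convex. The projected segments meet $\rho_A$ exactly $|W|$ times in total. Each remaining curve meets it at most once, since its base has length less than one. ∎

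### 5.2 Unwinding a Linkage

**Lemma 5.2.** *Every linkage with $m$ paths is aligned with a linkage whose winding number has absolute value at most $4m$.*

*Proof.* By symmetry and induction, it suffices to assume $W>4m$ and to construct an aligned linkage with winding number $W-q$.

There are at least $q$ rails, since they form a largest set of disjoint traversing paths. Keep $q$ of them. They avoid $\rho_A$, so each box contains exactly $q$ of their lifts. Number these lifts $R_j$ $(j\in\mathbb Z)$ from left to right so that $R_j$ lies in box $\lfloor (j+m)/q\rfloor+1$. As $W\geq 2m+2q$,
$$P_j\text{ starts to the left of }R_{j-m}\text{ and ends to the right of }R_{j+m},\quad\text{for all }j.\tag{$*$}$$

**Sets of faces.** In this proof, a *face* is a component of the strip minus the lift of $G_A$. For a set $M$ of faces, let $\partial M$ be the subgraph formed by the edges that have a face of $M$ on exactly one side. Every vertex in the interior of the strip has even degree in $\partial M$. The vertices of odd degree are the points of the bottom and top lines at which membership in $M$ changes.

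Write $M\prec M'$ if no vertex is incident both with a face in $M$ and with a face outside $M'$. The following facts are immediate.

- If $M\prec M'$, then $\partial M$ and $\partial M'$ are vertex-disjoint.
- If $M_1\prec M_1'$ and $M_2\prec M_2'$, then $M_1\cap M_2\prec M_1'\cap M_2'$ and $M_1\cup M_2\prec M_1'\cup M_2'$.
- Taking complements reverses $\prec$.

Let $L(Q)$ be the set of faces to the left of a lifted traversing path $Q$, and let $D(V)$ be the set of faces in the disc of a lifted visitor $V$. For $i<j$ we have $L(P_i)\prec L(P_j)$ and $L(R_i)\prec L(R_j)$. If $V\ne V'$ and $V$ lies in the disc of $V'$, then $D(V)\prec D(V')$.

**The new paths.** For $j\in\mathbb Z$, put
$$M_j=L(P_{j-q})\cup\bigl(L(P_j)\cap L(R_j)\bigr).$$
Now let $V$ be a lifted visitor, lying between $P_i$ and $P_{i+1}$. Its *depth* $d$ is the number of lifted visitors whose discs contain $V$, including $V$ itself. These are lifts of distinct visitors, so $1\le d\le m-q$. Put
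$$M_V=\begin{cases}D(V)\cap L(R_{i+1-d})&\text{if $V$ is a bottom visitor,}\\ D(V)\setminus L(R_{i+q+d})&\text{if $V$ is a top visitor.}\end{cases}$$
Each of the graphs $\partial M_j$ and $\partial M_V$ is finite, since it lies in the union of the paths used to define it.

By $(*)$, $P_j$ starts to the left of $R_j$, and $P_{j-q}$ ends to the right of $R_j$. So $M_j$ agrees with $L(P_j)$ along the bottom line and with $L(P_{j-q})$ along the top line. Thus $\partial M_j$ has exactly two vertices of odd degree, the start of $P_j$ and the end of $P_{j-q}$. It therefore contains a path between them.

If $V$ is a bottom visitor, its base lies to the left of $P_{i+1}$, and hence by $(*)$ to the left of $R_{i+1-d}$. If $V$ is a top visitor, its base lies to the right of $P_i$, and hence by $(*)$ to the right of $R_{i+q+d}$. In both cases $M_V$ agrees with $D(V)$ along both lines, so $\partial M_V$ contains a path between the ends of $V$.

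**Disjointness.** We claim that all the graphs $\partial M_j$ and $\partial M_V$ are pairwise vertex-disjoint.

*Two traversing paths.* For $i<j$, the facts above give $M_i\prec M_j$.

*Two visitors.* The graph $\partial M_V$ lies in the disc of $V$, which settles the case of disjoint discs. If $V\ne V'$ lies in the disc of $V'$, then the two have their bases on the same line and have the same index $i$, and $V$ has the larger depth. The facts above then give $M_V\prec M_{V'}$.

*A visitor and a traversing path.* Suppose that $v$ is a vertex of both $\partial M_V$ and $\partial M_j$, where $V$ lies between $P_i$ and $P_{i+1}$. Then all faces at $v$ belong to $L(P_{i+1})\setminus L(P_i)$. If $j\le i$, none of them is in $M_j$, and if $j>i+q$, all of them are. Hence $i<j\le i+q$. For such $j$ the set $M_j$ agrees with $L(R_j)$ on these faces, so $v$ lies on $R_j$. But $v$ is incident with a face of $M_V$. Since $d\ge1$, that face lies to the left of $R_i$ or to the right of $R_{i+q+1}$, and so it cannot touch $R_j$. This contradiction proves the claim.

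**Back to the ring.** For each path of the linkage, take one of its lifts, and choose a path as above in the corresponding graph $\partial M_j$ or $\partial M_V$. Translation by one maps $M_j$ to $M_{j+q}$, and maps $M_V$ to the set defined for the translate of $V$. By the claim, the chosen paths and all their integer translates are pairwise disjoint. They therefore project to disjoint paths of $G_A$.

Since $P_{j-q}$ and $P_j$ are lifts of the same path, the new linkage is aligned with the old one. Its $j$-th traversing lift ends in box $\lfloor (j-q+W)/q\rfloor$, so its winding number is $W-q$. ∎

### 5.3 Solutions with Few Crossings

Put $N=48k(w+1)$.

**Lemma 5.3.** *If there is a solution, then some solution is homotopic to a sketch that meets $T$ in at most $N$ points.*

*Proof.* Take any solution. No ring contains a terminal, so the part of the solution in a ring $A$ is a linkage, say with $m_A$ paths. Each of these paths is continued by two stubs, and the solution uses at most two stubs at each vertex of $X$. Hence $\sum_A m_A\le |X|$.

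In every ring, replace the linkage by the aligned linkage of Lemma 5.2. The rings are disjoint, so the result is again a solution. Applying Lemma 5.1 in every ring turns it into a homotopic sketch. This sketch meets $\Gamma$ only in $X$, and meets the interior of each $\rho_A$ in at most $5m_A$ points. It therefore meets $T$ in at most $6|X|\le N$ points. ∎

## 6 Enumeration of Homotopy Classes

**Lemma 6.1.** *In time $w^{O(k)}n^{O(1)}$ one can list $w^{O(k)}$ tuples $(W_1,\dots,W_k)$, where $W_i$ is a walk of polynomial length from $s_i$ to $t_i$ in $G^+$, such that every sketch meeting $T$ in at most $N$ points is homotopic to a listed tuple.*

*Proof.* Call a vertex of $T$ a *node* if it is a terminal or has degree at least three. There are fewer than $4k$ nodes, and they divide $T$ into fewer than $4k$ paths, its *branches*. The union of $T$ and the triangles is connected and has exactly one face that is not a hole. We view that face as a polygon $\Delta$, with two sides for each branch and one side for each triangle. It has at most $10k$ sides and at most $10k$ corners.

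**Tightening.** Call a sketch *clean* if, apart from its ends, it meets $T$ only by crossing branches at interior points. Consider a sketch that meets $T$ in at most $N$ points. Shift it off the non-terminal nodes, and remove the points where it touches $T$ without crossing. The degrees of the nodes sum to less than $8k$, so this gives a homotopic clean sketch with at most $N+8k$ crossings. Among all homotopic clean sketches, take one with the fewest crossings.

In $\Delta$ this sketch is a set of disjoint chords. Each crossing gives one chord end on each of the two sides of its branch, and each terminal gives one chord end at a corner. There are thus at most $2(N+8k)+2k\le20N$ chord ends.

No chord joins two consecutive ends on the same side. Such a chord would, together with a piece of the branch, bound a disc containing no hole and no other part of the sketch. Pushing the chord across that piece would save two crossings.

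**Encoding.** Walk around $\Delta$, starting at a corner. Write an opening bracket at the first end of each chord and a closing bracket at its second end. Since the chords are disjoint, they correspond to the matching pairs of brackets. Within one side, an opening bracket is never directly followed by a closing one, as the two would match.

So the word on each side consists of some closing brackets followed by some opening brackets. The same is true at each corner, which carries at most one bracket. The whole word is therefore given by at most $40k$ nonnegative integers with sum at most $20N$. The number of such vectors is at most
$$\binom{20N+40k}{40k}\le\left(e\left(\frac{N}{2k}+1\right)\right)^{40k}=w^{O(k)}.$$

**Decoding.** For each vector, write down the word and match its brackets to obtain chords. Glue the chord ends on the two sides of each branch, in their order along the branch. For each $i$, follow the chords from $s_i$ until $t_i$ is reached. Discard the vector if any of these steps fails. For the vector of our sketch they all succeed, and they recover the sequence of chords of each curve.

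It remains to turn the curves into walks of $G^+$. Slide each crossing along its branch to a fixed end of the branch, and replace each chord by a path along the boundary of $\Delta$ between the resulting corners. This gives walks in the union of $T$ and the triangles. Next, replace each edge $\rho_A$ by the path $Q_A$. Finally, wherever a walk passes through a vertex of $H$ lying inside a face of $G^+$, replace the two edges of that passage by a walk along the boundary of this face.

The polygon $\Delta$, the regions between $\rho_A$ and $Q_A$, and the faces just used are all discs without holes. So each replacement is a homotopy in $\Sigma$. The walks have length polynomial in $n$ and $N$, and we may assume $w\le n$. ∎

## 7 The Algorithm

### 7.1 Execution of the Algorithm

Suppose that the input graph has treewidth at most $w$. If $w$ is not given, the largest number of vertices of $G$ on a cycle $C_a$ can be used in place of $w+1$ below.

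**Step I: Preprocessing.** Reject if some $s_i$ and $t_i$ lie in different components. Otherwise, treat each component that contains terminals as a separate instance, and accept if all of them have solutions. Embed the component, delete its loops and double its edges.

**Step II: Computing the Tree.** Construct $T$, $G^+$ and the holes as in Section 4.

**Step III: Testing the Classes.** Apply Proposition 3.1 to $G^+$ and each tuple listed by Lemma 6.1. If some call returns disjoint paths, output them.

**Step IV: Rejection.** If no call does, report that there is no solution.

### 7.2 Running Time and Correctness

*Proof of Theorem 1.2.* Steps I and II take polynomial time. Step III takes time $w^{O(k)}n^{O(1)}$, by Lemma 6.1 and Proposition 3.1.

Any paths that are output form a solution in $G^+$, and hence in $G$. Conversely, suppose that a solution exists. By Lemma 5.3, some solution is homotopic to a sketch that meets $T$ in at most $N$ points. By Lemma 6.1, that solution is homotopic to a listed tuple, and the call on this tuple returns disjoint paths. ∎

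*Proof of Theorem 1.1.* Apply Proposition 3.3, and then Theorem 1.2 with $w=2^{O(k)}$. The total time is $2^{O(k^2)}n^{O(1)}$. ∎
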